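# Local Geodesic Rigidity of Nilmanifolds of Heisenberg Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,g)$ be a compact nilmanifold of Heisenberg type. We prove that every Riemannian metric near $g$ whose geodesic flow is $C^0$-conjugate to that of $g$ is isometric to $g$. The second metric is not assumed to have any symmetry. We also show that a nearby metric with the marked length spectrum and the volume of $g$ is one of the isospectral deformations of Gordon and Wilson. In dimension three the volume is not needed: every closed Nil manifold is locally determined by its marked length spectrum.

## Introduction

A $C^k$*-geodesic conjugacy* between closed Riemannian manifolds is a $C^k$ diffeomorphism of their unit tangent bundles (a homeomorphism if $k=0$) which commutes with the geodesic flows. The *marked length spectrum* $L_g$ assigns to each free homotopy class the length of its shortest closed geodesic. A conjugacy preserves it, once the fundamental groups are identified by the conjugacy.

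Weinstein observed that Zoll deformations of the round sphere have conjugate geodesic flows (see [B]). So a homogeneous metric may have non-isometric metrics with the same flow arbitrarily near it. We study the following form of the rigidity question discussed by Gordon and Mao [GM].

**Question.** *Does the geodesic flow determine a compact nilmanifold among all Riemannian manifolds?*

Rigidity theorems are known for negatively curved surfaces ([C], [O]), for negatively curved locally symmetric spaces [BCG], and for manifolds with a parallel vector field [CK]. Guillarmou and Lefeuvre [GL] proved that a negatively curved metric is determined by its marked length spectrum among nearby metrics.

For non-flat nilmanifolds, the published results known to us compare one nilmanifold with another. Eberlein [E] showed that two-step nilmanifolds with the same marked length spectrum are related by the isospectral deformations of Gordon and Wilson [GW]. Gordon and Mao [GM] proved $C^0$ rigidity within the class of nilmanifolds for Kaplan's manifolds of Heisenberg type [K], and $C^2$ rigidity for other classes. Fanaï [Fa] obtained further $C^0$ results. Gordon, Mao and Schueth [GMS] treated symplectic conjugacies between arbitrary two-step nilmanifolds. In all these theorems the competing metrics depend on finitely many parameters.

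We remove the assumption that the competing metric is left-invariant. Neighborhoods are taken in the space of all smooth metrics on $M$, with the $C^\infty$ topology.

**Theorem 1.** *Let $(M,g)$ be a compact nilmanifold of Heisenberg type. Then $g$ has a neighborhood in which every metric whose geodesic flow is $C^0$-conjugate to that of $g$ is isometric to $g$. Consequently, a continuous path of metrics which starts at $g$ and has $C^0$-conjugate geodesic flows consists of isometric metrics.*

The Gordon–Wilson metrics $g_\phi$, recalled in 1.2, have the marked length spectrum and the volume of $g$. Locally there are no others.

**Theorem 2.** *Let $(M,g)$ be as in Theorem 1. If $g'$ is sufficiently near $g$ and $L_{g'}=L_g$, then $\operatorname{vol}(g')\ge\operatorname{vol}(g)$. Equality holds exactly when $g'=\psi^*g_\phi$ for some $\phi$ and some diffeomorphism $\psi$ isotopic to the identity.*

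The inequality can be strict (Example 3.5), but not in dimension three.

**Theorem 3.** *Let $(M,g)$ be a closed three-manifold locally isometric to the Heisenberg group with a left-invariant metric. If $g'$ is sufficiently near $g$ and $L_{g'}=L_g$, then $g'=\psi^*g$ for a diffeomorphism $\psi$ homotopic to the identity.*

The lattice is arbitrary, and the conjugacy in Theorem 1 need not be near the identity. The theorems are local in the metric. We do not settle the Question for distant metrics or for other nilmanifolds.

The geodesic flows here have conjugate points and zero entropy, and the shortest closed geodesics fill a nowhere dense set of measure zero. The hyperbolic dynamics used in [GL] is therefore unavailable. We use instead the closed geodesics in large central classes, which project to large circles. Our main step is a stability estimate for the averages of a symmetric 2-tensor over these geodesics.

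Several ideas come from earlier work. The combination of a solenoidal gauge, positivity of averages and a volume comparison is from [CDS] and [GL]. The variance $\Pi$ of section two is modelled on the operator used in [GL]. Restriction to isotropic subspaces was used on complex projective space by Eastwood and Goldschmidt [EG]. The solution of the transport equation in Lemma 2.9 follows Flaminio and Forni [FF]. X-ray transforms of functions on the noncompact groups were studied by Flynn ([F1], [F2]), using their representations, and by Peyerimhoff and Samiou [PS]. The last step of Theorem 1 is the theorem of Gordon and Mao.

Section one describes the shortest closed geodesics and gives two mixing estimates. Section two contains the linear theory. The three theorems are proved in section three.

## 1. Preliminaries

See [E] for the basic geometry of two-step nilpotent groups. The positive constants $C,c,\sigma$ may change from line to line.

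**1.1 Notation.** Let $N$ be a simply connected two-step nilpotent Lie group with a left-invariant metric $g$. Write its Lie algebra as an orthogonal sum $\mathcal N=\mathcal V\oplus\mathcal Z$ with $\mathcal Z=[\mathcal N,\mathcal N]$, and define $J(z)$ on $\mathcal V$ by $\langle J(z)v,w\rangle=\langle z,[v,w]\rangle$. We assume throughout that $N$ is of *Heisenberg type*:
$$J(z)^2=-|z|^2\operatorname{Id}.$$
Then $[v,J(z)v]=|v|^2z$. Let $S$ be the unit sphere of $\mathcal V$. For $a\in N$, let $a_{\mathcal V}$ be the $\mathcal V$-component of $\log a$.

Let $M=\Gamma\backslash N$ for a lattice $\Gamma$. We identify $TM$ with $M\times\mathcal N$, so tensor fields become vector-valued functions. For a symmetric form we abbreviate $h(u,\dots,u)$ to $h(u)$. Both $M$ and $S$ carry their invariant probability measures. The *mean* $\bar h$ is the average of $h$ over $M$.

Write $X_u$ for the left-invariant field defined by $u\in\mathcal N$, and put $\rho(a)F(x)=F(xa)$. The $L^2$ Sobolev norm of order $s$ on $M$ or $M\times S$ is $\|\cdot\|_s$.

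**1.2 Remarks.**

(a) Every isometry of $N$ is a left translation composed with an orthogonal automorphism [W]. If it commutes with $\Gamma$, that automorphism is inner, hence unipotent, hence trivial. So the isometries commuting with $\Gamma$ are the central translations. In particular, the Killing fields of $M$ are the $X_z$, $z\in\mathcal Z$.

(b) A non-central $\gamma\in\Gamma$ is conjugate in $N$ to $\exp\gamma_{\mathcal V}$. Since $N\to\mathcal V$ is a Riemannian submersion, $L_g(\gamma)=|\gamma_{\mathcal V}|$. This length is attained by a geodesic $x\exp(s\gamma_{\mathcal V})$.

(c) For linear $\phi:\mathcal V\to\mathcal Z$, let $\Phi$ be the automorphism with differential $\operatorname{Id}+\phi$, and put $g_\phi=\Phi^*g$. Then $\Phi$ induces an isometry from $(M,g_\phi)$ to $(\Phi(\Gamma)\backslash N,g)$. Each $\Phi(a)$ is conjugate to $a$, and $\Phi$ preserves volume. Hence $g_\phi$ has the marked length spectrum and the volume of $g$.

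**1.3 Helices.** The geodesic from $x$ with initial velocity $p+\zeta\in\mathcal V\oplus\mathcal Z$ has velocity $e^{sJ(\zeta)}p+\zeta$. It equals $x\exp E_s(p+\zeta)$, where for $\zeta\neq0$
$$E_s(p+\zeta)=J(\zeta)^{-1}\big(e^{sJ(\zeta)}-\operatorname{Id}\big)p+\Big(s+|p|^2\,\frac{s|\zeta|-\sin s|\zeta|}{2|\zeta|^3}\Big)\zeta. \tag{1.3.1}$$
On bounded sets of velocities, all derivatives of the geodesic flow grow at most polynomially in $s$.

For a unit vector $z\in\mathcal Z$ and $0\le\epsilon\le1$, the geodesics with initial velocity $v+\epsilon z$, $v\in S$, define a measure-preserving flow on $M\times S$:
$$G^s_{z,\epsilon}(x,v)=\big(x\exp E_s(v+\epsilon z),\ e^{\epsilon sJ(z)}v\big).$$
Its derivative in $\epsilon$ is $O((1+|s|)^3)$. For $\epsilon>0$ we call these geodesics *helices* and put $T=2\pi/\epsilon$. For every $v$,
$$E_T(v+\epsilon z)=w:=(2\pi+\pi\epsilon^{-2})z. \tag{1.3.2}$$
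Every $w\in\mathcal Z$ with $|w|\ge3\pi$ arises in this way.

**1.4 Lemma.** *Let $c:[0,T]\to N$ satisfy $c(T)=c(0)\exp w$. Then $\int_0^T|\dot c|^2=T(1+\epsilon^2)+\delta^2$ for some $\delta\ge0$. If $\delta\le1$, there is $v\in S$ with*
$$\big\|\dot c-(e^{\epsilon sJ(z)}v+\epsilon z)\big\|_{L^2[0,T]}\le6\delta .$$
*Thus, if $\exp w\in\Gamma$, the shortest closed geodesics in its class are exactly the helices, and their length depends only on $|w|$.*

*Proof.* Write $\dot c=p+q$ with $p\in\mathcal V$ and $q\in\mathcal Z$. Then $\int p=0$ and $w=\int q+\frac12\int[c_{\mathcal V},p]$. Expand $p=\sum_{m\ne0}e^{m\epsilon sJ(z)}p_m$. The $z$-component of the formula for $w$ reads
$$T\epsilon+\frac T{2\epsilon}=\int\langle q,z\rangle+\frac T{2\epsilon}\sum_{m\ne0}\frac{|p_m|^2}m .$$
It follows that
$$\int|\dot c|^2-T(1+\epsilon^2)=\int|q-\epsilon z|^2+T\sum_{m\ne0}\Big(1-\frac1m\Big)|p_m|^2 .$$
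The right side is nonnegative, and $\dot c$ is within $\sqrt2\,\delta$ of $e^{\epsilon sJ(z)}p_1+\epsilon z$. The first identity then gives $\big||p_1|^2-1\big|\le4\delta/\sqrt T$. Take $v\in S$ nearest to $p_1$. ∎

**1.5 Notation.** The central torus of $M$ splits $L^2(M)$ into spaces $\mathcal H_k$, on which $X_z=i\langle k,z\rangle$. Here $k$ runs over a lattice in $\mathcal Z$. The space $\mathcal H_0$ is spanned by the functions $e_\xi(x)=e^{i\langle\xi,x_{\mathcal V}\rangle}$, with $\xi$ in a lattice of $\mathcal V$. Put $\mathcal H'=\bigoplus_{k\ne0}\mathcal H_k$.

Let $d=\dim\mathcal V$ and $0<\eta\le1$. Call $v\in S$ *$\eta$-Diophantine* if $|\langle\xi,v\rangle|\ge\eta|\xi|^{-d}$ for all nonzero $\xi$ in the lattice. The remaining vectors have measure at most $C\eta$.

**1.6 Lemma.** *For smooth $F,H\in\mathcal H'$ and every integer $p\ge0$,*
$$|\langle\rho(a)F,H\rangle|\le C_p(1+|a_{\mathcal V}|)^{-p}\|F\|_p\|H\|_p .$$

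*Proof.* On $\mathcal H_k$ we have $X_y\rho(a)=\rho(a)(X_y-i\langle J(k)a_{\mathcal V},y\rangle)$ for $y\in\mathcal V$. Taking $y$ to be the unit vector along $J(k)a_{\mathcal V}$ gives
$$|k||a_{\mathcal V}|\,|\langle\rho(a)F,H\rangle|\le|\langle\rho(a)X_yF,H\rangle|+|\langle\rho(a)F,X_yH\rangle| .$$
Iterate, and sum over $k\ne0$. ∎

**1.7 Lemma.** *There are $s_0$ and $\sigma_0>0$ with the following properties.*

*(a) If $F\in C^\infty(M)$ has mean zero, $v$ is $\eta$-Diophantine and $\tau\ge1$, then $F^\tau:=\frac1\tau\int_0^\tau\rho(\exp sv)F\,ds$ satisfies $|F^\tau|\le C\eta^{-1}\tau^{-\sigma_0}\|F\|_{s_0}$.*

*(b) Let $\dim M=3$, and let $F\in C^\infty(M\times S)$ have mean zero for each $v$. Then $\big|\frac1T\int_0^TF\circ G^s_{z,\epsilon}\,ds\big|\le C\epsilon^{\sigma_0}\|F\|_{s_0}$.*

*Proof.* (a) For $F\in\mathcal H_0$, Fourier series give the bound $C\eta^{-1}\tau^{-1}\|F\|_{C^{2d+1}}$.

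Let $F\in\mathcal H_k$ with $k\neq0$, and let $1\le b\le\tau$. The function $|F^b|^2$ lies in $\mathcal H_0$. Its mean is at most $Cb^{-1}\|F\|_2^2$ by Lemma 1.6, and its $C^{2d+1}$ norm is at most $Cb^{2d+1}\|F\|^2_{C^{2d+1}}$. Also $|F^\tau-(F^b)^\tau|\le2b\tau^{-1}\sup|F|$. By Cauchy–Schwarz and the first case,
$$|F^\tau|^2\le C\big(b^{-1}+\eta^{-1}b^{2d+1}\tau^{-1}+b^2\tau^{-2}\big)\|F\|^2_{C^{2d+1}} .$$
Take $b=\tau^{1/(2d+2)}$. Summing over $k$ costs finitely many more derivatives.

(b) During a time $\tau\ge1$, an orbit of $G_{z,\epsilon}$ stays within $C\epsilon\tau^3$ of the orbit of $G_{z,0}$ with the same initial point. Along a helix, $v$ runs uniformly over the circle $S$. Averaging over windows of length $\tau$ therefore gives the bound
$$C(\eta+\eta^{-1}\tau^{-\sigma_0}+\epsilon\tau^3)\|F\|_{s_0},$$
after increasing $s_0$. Take $\tau=\epsilon^{-1/4}$ and $\eta=\tau^{-\sigma_0/2}$, and decrease $\sigma_0$. ∎

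## 2. Averages over Closed Geodesics

**2.1 Notation.** Fix a finite set $\mathcal D$ of unit vectors in $\mathcal Z$, each proportional to an element of $\log\Gamma$, such that the tensors $z\otimes z$ span $\operatorname{Sym}^2\mathcal Z$ and
$$\operatorname{Id}=\sum_{z\in\mathcal D}c_z\,z\otimes z,\qquad c_z>0. \tag{2.1.1}$$
This is possible because lattice directions are dense. If $\dim\mathcal Z=1$, we take a single vector.

Call $(z,\epsilon)$ *admissible* if $z\in\mathcal D$, $0<\epsilon\le1$, and $\exp w\in\Gamma$ in (1.3.2). For each $z$, the admissible values of $\epsilon^{-2}$ form an infinite arithmetic progression. For an admissible pair the flow $G_{z,\epsilon}$ is $T$-periodic. Hence
$$AF=A_{z,\epsilon}F=\frac1T\int_0^TF\circ G^s_{z,\epsilon}\,ds$$
is the orthogonal projection of $L^2(M\times S)$ onto its invariant functions.

For a symmetric 2-tensor $h$, we write $Ah$ for the average of the function
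$$h(v+\epsilon z)=h(v,v)+2\epsilon h(v,z)+\epsilon^2h(z,z).$$
For a vector field $W$, put $DW=\frac12\mathcal L_Wg$. This is the derivative of $\langle W,\cdot\rangle$ along the geodesic flow:
$$DW(v+z)=\langle X_{v+z}W,v+z\rangle+\langle W,J(z)v\rangle. \tag{2.1.2}$$
In particular, $A(DW)=0$.

We will argue with sequences of metrics, and any positive power of their distance from the Gordon–Wilson family will be a sufficient gain. The next definition saves us from tracking exponents.

**2.2 Definition.** Fix positive numbers $t_j\to0$ and linear maps $\phi_j\to0$, and let $M_j=\Phi_j(\Gamma)\backslash N$. These manifolds have the same admissible pairs and the same lattices of frequencies. By 1.2(c), all constants can be taken independent of $j$. We consider sequences $F=(F_j)$ of smooth functions or tensors on $M_j$ or $M_j\times S$, and usually omit $j$.

1. $F$ is *moderate* if $\|F\|_s=O(t^{-\eta})$ for every $s$ and every $\eta>0$.
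2. $F$ is *negligible* if there is $\sigma>0$ such that $\|F\|_s=O(t^\sigma)$ for every $s$.
3. A moderate symmetric 2-tensor $h$ is *invisible* if there are $C,\sigma>0$ such that $\sup|A_{z,\epsilon}h|\le C\epsilon^{-C}t^\sigma$ for all admissible pairs.

By interpolation, a moderate sequence with $\|F\|_0=O(t^\sigma)$ is negligible.

**2.3 Proposition.** *If $h$ is invisible and has mean zero, there are smooth vector fields $W$ of mean zero such that $\|h-DW\|_0=O(t^\sigma)$ for some $\sigma>0$.*

We may work with complex tensors and take real parts at the end. We begin with $\mathcal H_0$.

**2.4 Lemma.** *Let $h=e_\xi h_0$, with $\xi\ne0$ and $h_0$ constant. There is a constant vector $W_0$ such that*
$$\|h-D(e_\xi W_0)\|_0\le C|\xi|^C\max\,\sup|A_{z,\epsilon}h| ,$$
*where the maximum is over admissible pairs with $\epsilon\ge(C|\xi|)^{-1}$.*

*Proof.* Call a quantity *controlled* if it satisfies a bound of this form. Fix $z\in\mathcal D$ and write $J=J(z)$. Let $v\in S\cap\xi^\perp$ satisfy $\varrho:=\langle J\xi,v\rangle\ge|\xi|/2$. These $v$ form a cap of fixed angle in the unit sphere of $\xi^\perp$. The values on this cap therefore bound any linear or quadratic form on $\xi^\perp$.

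Along the helix through $(x,v)$, the function $e_\xi$ is a constant multiple of $e^{ir\cos\epsilon s}$, where $r=\varrho/\epsilon$. With $\mathsf J_0,\mathsf J_1$ denoting Bessel functions, $|Ah(x,v)|$ is thus the modulus of
$$\mathsf J_0(r)\big[h_0(v)+\epsilon^2h_0(z)\big]+\epsilon\,\mathsf J_1(r)\Big[2ih_0(v,z)+\frac{h_0(Jv)-h_0(v)}\varrho\Big].$$
As $r\to\infty$,
$$\sqrt{\pi r/2}\,\big(\mathsf J_0(r),\mathsf J_1(r)\big)=\big(\cos(r-\pi/4),\sin(r-\pi/4)\big)+o(1).$$
Let $R=C_1|\xi|$ with $C_1$ large. For $\epsilon^{-1}\ge R$, consecutive admissible values of $r$ differ by $O(1/C_1)$. Choose three admissible values of $\epsilon^{-1}$ near $R,R,2R$, with $r-\pi/4$ near $0,\pi/2,0$ modulo $2\pi$.

Take as unknowns $h_0(v)$, $R^{-1}$ times the second bracket, and $R^{-2}h_0(z)$. After multiplication by $\sqrt{\pi r/2}$, the three averages have coefficient rows near $(1,0,1)$, $(0,1,0)$ and $(1,0,\frac14)$. So all three unknowns are controlled.

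In particular, $h_0$ is controlled on $\mathcal Z$ and on $\xi^\perp$. By (2.1.2), we can subtract a tensor $D(e_\xi W_0)$, with $W_0$ in the complexification of $\mathcal V$, so that $h_0$ becomes controlled on all of $\mathcal V$. This does not change $Ah$. The second bracket, for the new tensor, now shows that $h_0(v,z)$ is controlled for $v\perp\xi$. The remaining mixed part is removed by a vector $W_0$ in the complexification of $\mathcal Z$. ∎

We turn to $\mathcal H'$. For $v\in S$ and smooth $F,H\in\mathcal H'$, define
$$\Pi_v(F,H)=\int_{\mathbb R}\langle\rho(\exp sv)F,H\rangle\,ds .$$
This converges by Lemma 1.6. It is a nonnegative Hermitian form, since $\Pi_v(F,F)=\lim\tau\|F^\tau\|_0^2$, and it vanishes when $F$ is in the image of $X_v$. For $F$ on $M\times S$ with each $F(v)\in\mathcal H'$, put
$$\Pi(F)=\int_S\Pi_v(F(v),F(v))\,dv .$$

**2.5 Lemma.** *Let $F_\epsilon=F_0+\epsilon F_1+\epsilon^2F_2$, where the $F_m$ are smooth on $M\times S$ and $F_m(v)\in\mathcal H'$. For admissible pairs,*
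$$\big|\,T\|AF_\epsilon\|_0^2-\Pi(F_0)\big|\le C\epsilon\max_m\|F_m\|_6^2 .$$

*Proof.* Put $K(\epsilon,s)=\langle F_\epsilon\circ G^s_{z,\epsilon},F_\epsilon\rangle$. The two quantities being compared are $\int_{|s|\le\pi/\epsilon}K(\epsilon,s)\,ds$ and $\int_{\mathbb R}K(0,s)\,ds$.

If $0\le\epsilon'\le\epsilon$ and $|s|\le\pi/\epsilon$, the $\mathcal V$-component of $E_s(v+\epsilon'z)$ has length at least $2|s|/\pi$. Differentiation in $\epsilon'$ costs one derivative and a factor $C(1+|s|)^3$. Lemma 1.6 with $p=5$ therefore gives
$$|\partial_{\epsilon'}K(\epsilon',s)|\le C(1+|s|)^{-2}\max_m\|F_m\|_6^2 .$$
The same bound holds for $|K(0,s)|$, for all $s$. Integrating these two bounds proves the lemma. ∎

If $P$ is a field of symmetric $(m-1)$-linear forms on $\mathcal V$, let $XP$ be the symmetric $m$-linear form with $XP(v)=X_vP(v)$. For $m=0$ we understand $XP=0$.

**2.6 Lemma.** *Suppose $\dim\mathcal V\ge4$ and $m\in\{0,1,2\}$. Let $Q$ be a moderate field of symmetric $m$-linear forms on $\mathcal V$ with coefficients in $\mathcal H'$. If $\Pi(Q)=O(t^\sigma)$, then $Q-XP$ is negligible for some moderate $P$ with coefficients in $\mathcal H'$.*

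*Proof.* For each $k\ne0$ we construct a left-invariant differential operator $\Lambda$ of order at most five, with coefficients bounded uniformly in $k$, such that on $\mathcal H_k$
$$\|Q-X\Lambda Q\|_0^2\le C\,\Pi(Q)^\theta\|Q\|_{s}^{2-2\theta}. \tag{2.6.1}$$
Here $C$, $s$ and $\theta\in(0,1)$ do not depend on $k$. Summing over $k$ with Hölder's inequality then proves the lemma.

Put $I=J(k)/|k|$ and $\omega(v,w)=\langle Iv,w\rangle$. On $\mathcal H_k$ we have $[X_v,X_w]=\kappa\,\omega(v,w)$, where $\kappa=i|k|$.

Normalize $\|Q\|_s=1$, with $s$ large enough for the finitely many differentiations below. Call a quantity *small* if it is $O(\Pi(Q)^\theta)$ for some $\theta>0$, uniformly in $k$. We repeatedly use the following consequence of interpolation: on a compact manifold, a function which is small in $L^1$ and bounded in $C^{p+1}$ is small in $C^p$. In particular, $\Pi_v(Q(v),Q(v))$ is small for every $v\in S$.

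*Step 1: a left inverse of $X$.* Let $Q=XP$. Take $v\in S$, and put $w=Iv$, $a=X_v$, $b=X_w$. If $m=1$, then $\kappa P=aQ(w)-bQ(v)$. If $m=2$, then
$$aP(v)=Q(v,v),\qquad b^3P(v)=2b^2Q(v,w)-(ab-2\kappa)Q(w,w).$$
The operator identity
$$6\kappa^3=(\operatorname{ad}a)^3b^3=a^3b^3-(3a^2b^3-3ab^3a+b^3a^2)a$$
now expresses $P(v)$ in terms of $Q$. Letting $v$ run over an orthonormal basis, we obtain $\Lambda$ with $\Lambda X=\operatorname{Id}$. This identity also holds on distributions. For $m=0$ take $\Lambda=0$.

*Step 2: isotropic planes.* Let $v,w$ be orthonormal with $\omega(v,w)=0$, so that $X_v$ and $X_w$ commute. Define $\Sigma=\Sigma(v,w)$ for $m=0,1,2$, respectively, as
$$Q,\qquad X_wQ(v)-X_vQ(w),\qquad X_w^2Q(v,v)-2X_vX_wQ(v,w)+X_v^2Q(w,w).$$
It is unchanged when $(v,w)$ is rotated to another basis $(u,u')$ of the same plane. Hence $\Sigma=X_{u'}^mQ(u)$ modulo the image of $X_u$, and
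$$\Pi_u(\Sigma,\Sigma)=(-1)^m\,\Pi_u\big(Q(u),X_{u'}^m\Sigma\big).$$
This is small by Cauchy–Schwarz.

Let $\mu$ be the joint spectral measure of $(-iX_v,-iX_w)$ at $\Sigma$. Insert $e^{-\tau|s|}$ in the definition of $\Pi_u$, integrate over the unit circle of vectors $u$, and let $\tau\to0$. We obtain
$$\int\Pi_u(\Sigma,\Sigma)\,du=\lim_{\tau\to0}\int_{\mathbb R^2}\frac{4\pi\,d\mu(y)}{\sqrt{\tau^2+|y|^2}}=4\pi\int\frac{d\mu(y)}{|y|}.$$
Since $\int d\mu\le(\int|y|^{-1}d\mu)^{2/3}(\int|y|^2d\mu)^{1/3}$, the norm $\|\Sigma\|_0$ is small. This settles $m=0$.

*Step 3: a weak primitive.* Let $m\ge1$. For smooth $H\in\mathcal H_k$ and $v\neq0$, put
$$U_H(v)=-\int_0^\infty\langle\rho(\exp rv)Q(v),H\rangle\,dr .$$
This is positively homogeneous of degree $m-1$, and
$$U_{-X_vH}(v)=\langle Q(v),H\rangle. \tag{2.6.2}$$
By Lemma 1.6, there is $s_1$ such that $U=U_H$ is bounded in $C^6$ near $S$ whenever $\|H\|_{s_1}\le1$. For $v,w$ as in Step 2, integration by parts in $r$ gives
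$$\partial_w^mU(v)=-\int_0^\infty r^m\langle\rho(\exp rv)\Sigma(v,w),H\rangle\,dr .$$
This is small, by Step 2, interpolation and Lemma 1.6.

Put $\alpha=\omega(v,\cdot)$. By homogeneity, $\nabla^mU(v)$ vanishes when one argument is $v$. So $\nabla^mU(v)$ is small on $\ker\alpha$. We claim that it is small on all of $\mathcal V$. Note that $\omega$ is nonzero on $\ker\alpha$, because $\dim\mathcal V\ge4$.

If $m=1$, then $dU=f\alpha$ up to a small term, for a function $f$. Thus $\partial_y\partial_xU=f\omega(y,x)$ up to a small term, for $x,y\in\ker\alpha$. Symmetry in $x,y$ makes $f$ small.

If $m=2$, then $\nabla^2U=\alpha\otimes\beta+\beta\otimes\alpha$ up to a small term, for a 1-form $\beta$. Differentiating, we find for $x,y\in\ker\alpha$, up to small terms,
$$\partial_y\partial_x\partial_xU=2\omega(y,x)\beta(x),\qquad\partial_x\partial_y\partial_xU=\omega(x,y)\beta(x).$$
Taking $y=Ix$ shows that $\beta(x)$ is small for $x\perp v,Iv$. Also $\beta(v)$ is small, because $\nabla^2U(v,Iv)=0$. So $\nabla^2U=f\alpha\otimes\alpha$ up to a small term. Then $\nabla^3U(y,x,Iv)=f\omega(y,x)$ up to a small term, for $x,y\in\ker\alpha$. Symmetry again makes $f$ small, and the claim is proved.

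*Step 4.* Fix $v_0\in S$. Define a distributional $P$ by $\langle P,H\rangle=U_H(v_0)$ if $m=1$, and by $\langle P(v),H\rangle=(dU_H)_{v_0}(v)$ if $m=2$. By the claim, $U_H(v)-\langle P(v),H\rangle$ is small on $S$. By (2.6.2), $Q-XP$ is small in the Sobolev norm of order $-s_1-1$. Therefore
$$Q-X\Lambda Q=(\operatorname{Id}-X\Lambda)(Q-XP)$$
is small in the norm of order $-s_1-7$. It is bounded in the norm of order $s_1+7$. Pairing it with itself proves (2.6.1). ∎

In dimension three there are no isotropic planes, and we compute the averages exactly.

**2.7 Notation.** Let $\dim M=3$. Choose an orthonormal basis $v_1$, $v_2=J(z)v_1$ of $\mathcal V$, and write $v=v_1\cos\theta+v_2\sin\theta$. Complex conjugation lets us consider only $k>0$, where $X_z=ik$. Put $\lambda=\sqrt{k/2}$. On $\mathcal H_k$,
$$X_v=i\lambda(e^{i\theta}a+e^{-i\theta}a^*),\qquad[a,a^*]=1,\qquad X_{v_1}^2+X_{v_2}^2=-k(2a^*a+1).$$
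By the Stone–von Neumann theorem, $\mathcal H_k$ is an orthogonal sum of copies of the oscillator representation. Each copy has an orthonormal basis $\psi_n$, $n\ge0$, with $a\psi_n=\sqrt n\,\psi_{n-1}$. We treat the copies separately and add the squares of the estimates.

For $\ell\in\mathbb Z$, the *sector* $(k,\ell)$ is spanned by the functions $b_n=e^{i(\ell-n)\theta}\psi_n$. Its *size* is $\nu=2+|k|+|\ell|$. Put $b_n=0$ for $n<0$. The generator $Y=X_v+\epsilon(\partial_\theta+X_z)$ of $G_{z,\epsilon}$ preserves each sector:
$$-iYb_n=\lambda\big(\sqrt n\,b_{n-1}+\sqrt{n+1}\,b_{n+1}\big)+\epsilon d_nb_n,\qquad d_n=k+\ell-n. \tag{2.7.1}$$
Tensors and vector fields decompose into sectors through the functions $h(v+\epsilon z)$ and $\langle W,v+\epsilon z\rangle$.

**2.8 Lemma.** *If $h$ lies in a sector of size $\nu$, there is $W$ in the same sector such that*
$$\|h-DW\|_0\le C\nu^C\max\|A_{z,\epsilon}h\|_0 ,$$
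*where the maximum is over admissible $\epsilon\ge(C\nu^C)^{-1}$.*

*Proof.* Tensors in the sector are combinations of $b_{\ell\pm2}$, $b_\ell$, $\epsilon b_{\ell\pm1}$ and $\epsilon^2b_\ell$. Vector fields are combinations of $b_{\ell\pm1}$ and $\epsilon b_\ell$, and $D$ acts on them as $Y$.

Use $Yb_{\ell+1}$ to remove $b_{\ell+2}$ if $\ell\ge-1$, and $Y(\epsilon b_\ell)$ to remove $\epsilon b_{\ell+1}$ if $\ell\ge0$. Use $Yb_{\ell-1}$ to remove $b_{\ell-2}$ if $\ell\ge2$, or $\epsilon b_0$ if $\ell=1$. This does not change $Ah$, and it leaves
$$\begin{cases}\alpha\,\epsilon^{\ell+2}b_0,&\ell=-2,-1,\\(\alpha+\alpha'\epsilon^2)b_\ell,&\ell=0,1,\\(\alpha+\alpha'\epsilon^2)b_\ell+\alpha''\epsilon b_{\ell-1},&\ell\ge2.\end{cases}$$
We must bound these coefficients. Choose three admissible values of $\epsilon^2$, with successive ratios between $2$ and $4$, all comparable to $(C_1\nu^{C_1})^{-1}$ for a large constant $C_1$.

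Let $\hat a=e^{i\theta}a$ and $\beta=\lambda/\epsilon$. Then (2.7.1) says
$$-iY=\epsilon\big[q-(\hat a-\beta)^*(\hat a-\beta)\big],\qquad q=\beta^2+k+\ell .$$
By (1.3.2), $q=k|w|/2\pi+\ell$, which is a positive integer. So $A$ projects onto the $q$-th unit eigenvector $\sum f_nb_n$ of a displaced oscillator. The $f_n$ can be taken real. Since $b_0$ is a coherent state for this oscillator,
$$f_0^2=e^{-\beta^2}\beta^{2q}/q!\ \ge\ c/\beta .$$
The inequality follows from Stirling's formula, as $|k+\ell|\le\beta$. This settles $\ell\le0$.

Let $\ell\ge1$. Let $B$ be the matrix of $\hat a+\hat a^*$ truncated to $0\le n<\ell$, and put
$$\Delta=\operatorname{diag}(d_0,\dots,d_{\ell-1}),\qquad K=\lambda\Delta^{-1/2}B\Delta^{-1/2}.$$
The entries of $\Delta$ lie in $[k+1,k+\ell]$. Thus $K$ is a real symmetric tridiagonal matrix with zero diagonal, and its spectrum is symmetric about $0$.

The eigenvalues of $B$ are the zeros of the Hermite polynomial $He_\ell$. The ratio of its two lowest nonzero coefficients shows that its nonzero zeros have modulus at least $\ell^{-1/2}$. By the min-max principle, the nonzero eigenvalues $y$ of $K$ satisfy
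$$\frac\lambda{(k+\ell)\sqrt\ell}\le|y|\le2\lambda\sqrt\ell .$$
We may therefore assume $\epsilon^2\le y^2/\ell$ for all of them.

The recurrence (2.7.1) gives
$$|f_\ell|=|f_0|\,\frac{|\det(\lambda B+\epsilon\Delta)|}{\lambda^\ell\sqrt{\ell!}}.$$
Factoring $\det(K+\epsilon)$ shows that the determinant is, in modulus, at least half of its term of lowest order in $\epsilon$. For even $\ell$, that term has modulus $\lambda^\ell(\ell-1)!!$. For odd $\ell$, the principal $(\ell-1)$-minors of $B$ all have one sign, so the term has modulus at least $\epsilon(k+1)\lambda^{\ell-1}(\ell-2)!!$. In both cases
$$|f_\ell|\ge\epsilon|f_0|/(2\ell). \tag{2.8.1}$$
This settles $\ell=1$.

Let $\ell\ge2$, and let $\mu$ be the spectral measure of $K$ at the last coordinate vector. It is a symmetric probability measure, and
$$\int y^2d\mu=\frac{\lambda^2(\ell-1)}{(k+1)(k+2)} .$$
The first $\ell$ equations for the $f_n$ read
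$$(\lambda B+\epsilon\Delta)(f_0,\dots,f_{\ell-1})=(0,\dots,0,-\lambda\sqrt\ell\,f_\ell).$$
Solving for $f_{\ell-1}$ and writing $\tau=\epsilon^2$, we get
$$\|Ah\|_0=|f_\ell|\,\Big|\alpha+\alpha'\tau-\alpha''\,\frac{\lambda\sqrt\ell}{k+1}\int\frac\tau{\tau-y^2}\,d\mu(y)\Big| .$$
The second divided difference of the integral at our three values $\tau_1,\tau_2,\tau_3$ is
$$\int\frac{y^2\,d\mu(y)}{(\tau_1-y^2)(\tau_2-y^2)(\tau_3-y^2)} .$$
The integrand has one sign, so the modulus is at least $\|K\|^{-6}\int y^2d\mu\ge c\nu^{-C}$. With (2.8.1) this bounds $\alpha''$, and then $\alpha'$ and $\alpha$. ∎

*Proof of Proposition 2.3.* The operator $A$ commutes with the central torus. So the parts of $h$ with coefficients in $\mathcal H_0$ and in $\mathcal H'$ are separately invisible.

For the first part, apply Lemma 2.4 to the frequencies with $|\xi|\le t^{-c}$. Their number is at most a power of $t^{-c}$, so the total error is $O(t^{\sigma/2})$ if $c$ is small. The other frequencies contribute at most $Ct^c\|h\|_1$. If $\dim M=3$, the same argument with Lemma 2.8 handles the second part, since the sectors with $\nu>t^{-c}$ contribute at most $Ct^c\|h\|_2$.

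It remains to treat coefficients in $\mathcal H'$ when $\dim\mathcal V\ge4$. Lemma 2.5, with an admissible $\epsilon$ comparable to $t^c$ and $c$ small, gives the following rule:

> If the $F_m$ are moderate and $\sup|AF_\epsilon|\le C\epsilon^{-C}t^\sigma$ for all admissible $\epsilon$, then $\Pi(F_0)=O(t^{\sigma'})$ for some $\sigma'>0$.

First apply this to $h(v+\epsilon z)$. By Lemma 2.6 with $m=2$ and (2.1.2), there is a moderate $\mathcal V$-valued $W$ such that $(h-DW)|_{\mathcal V}$ is negligible. Subtracting $DW$ and this negligible part preserves invisibility. So we may assume $h|_{\mathcal V}=0$.

Next apply the rule to $\epsilon^{-1}h(v+\epsilon z)$, for $z$ in a basis of $\mathcal Z$ contained in $\mathcal D$. By Lemma 2.6 with $m=1$, there is a moderate $\mathcal Z$-valued $W$ such that $2h(v,z)-\langle X_vW,z\rangle$ is negligible. Since $DW|_{\mathcal V}=0$, we may also assume $h(\mathcal V,\mathcal Z)=0$.

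Finally apply the rule to $\epsilon^{-2}h(v+\epsilon z)=h(z)$. By Lemma 2.6 with $m=0$, $h(z)$ is negligible for each $z\in\mathcal D$. Hence $h$ is negligible. ∎

The last lemma of this section is needed only for Theorem 3.

**2.9 Lemma.** *Let $\dim M=3$. Let $F_0,F_1,F_2$ be moderate functions on $M\times S$, of mean zero for each $v$, and put $F_\epsilon=F_0+\epsilon F_1+\epsilon^2F_2$. Suppose that $\|AF_\epsilon\|_{L^1}\le C\epsilon+C\epsilon^{-C}t^\sigma$ for all admissible $\epsilon$. Then $F_0-X_vf$ is negligible for some moderate $f$ of mean zero for each $v$.*

*Proof.* We again treat $\mathcal H'$ and $\mathcal H_0$ separately. Use admissible $\epsilon$ comparable to $t^c$, with $c$ so small that $\|AF_\epsilon\|_{L^1}\le C\epsilon$.

For $\mathcal H'$, Lemma 1.7(b) gives
$$T\|AF_\epsilon\|_0^2\le T\|AF_\epsilon\|_{L^1}\sup|AF_\epsilon|=O(t^\sigma),$$
so $\Pi(F_0)=O(t^\sigma)$ by Lemma 2.5. In each sector, identify $b_n$ with the $n$-th Hermite function of a real variable $y$. Then $X_v$ is multiplication by $i\sqrt k\,y$. If $F_{k\ell}(y)$ are the components of $F_0$, we get
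$$\Pi(F_0)=2\pi\sum|k|^{-1/2}|F_{k\ell}(0)|^2 .$$
Put
$$f_{k\ell}=\frac{F_{k\ell}(y)-F_{k\ell}(0)e^{-y^2/2}}{i\sqrt k\,y}.$$
This division is a continuous operation on Schwartz space. By 2.7, the family of Sobolev norms is equivalent to the family with weights $(1+|k|+|\ell|+n)^s$ on the coefficients. So $f$ and $F_0-X_vf$ are moderate. The squared norm of the latter is $\sqrt\pi\sum|F_{k\ell}(0)|^2$. This is $O(t^\sigma)$ by Cauchy–Schwarz with the weights $|k|^{\pm1/2}$.

For $\mathcal H_0$, write $F_0=\sum e_\xi\hat F_\xi(\theta)$. Let $\theta_\xi$ be the angle of $J(z)\xi$, and put $r=|\xi|/\epsilon$. Along a helix the phase of $e_\xi$ is $r\cos(\theta-\theta_\xi)$ plus a constant. The $\xi$-coefficient of $AF_\epsilon$ has modulus independent of $v$, hence at most $C\epsilon$. Stationary phase gives, for every $\eta>0$,
$$e^{i(r-\pi/4)}\hat F_\xi(\theta_\xi)+e^{-i(r-\pi/4)}\hat F_\xi(\theta_\xi+\pi)=O\big((\epsilon|\xi|)^{1/2}t^{-\eta}\big).$$
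For $|\xi|\le t^{-c/10}$ we can choose two admissible values of $r$ which differ by approximately $\pi/2$. So both values of $\hat F_\xi$ satisfy this bound.

For every $\xi$, subtract from $\hat F_\xi$ the combination of $1$ and $\cos(\theta-\theta_\xi)$ with the same two values. The sum of the subtracted terms is negligible: use the bound just proved for $|\xi|\le t^{-c/10}$, and moderateness for larger $\xi$. What remains vanishes at the two simple zeros of $\langle\xi,v\rangle$. Dividing by $i\langle\xi,v\rangle$ gives a moderate $f$. ∎

## 3. Rigidity

We use only the following part of the marked length spectrum.

**(L)** $\ L_{g'}(\gamma)=L_g(\gamma)$ whenever $\gamma$ is non-central, or $\gamma=\exp w$ is central with $|w|\ge3\pi$.

**3.1 Lemma.** *Suppose that $g'$ is sufficiently $C^0$-near $g$ and that their geodesic flows are $C^0$-conjugate. Then (L) holds. Moreover, for each central class in (L), the initial vectors of the shortest closed $g'$-geodesics in that class form a set homeomorphic to $M\times S$.*

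*Proof.* The unit tangent bundles have fundamental group $\Gamma$. So the conjugacy induces an automorphism $\alpha$ of $\Gamma$ with $L_{g'}(\alpha\gamma)=L_g(\gamma)$. It extends to $N$ and induces linear maps $\alpha_{\mathcal V}$ on $\mathcal N/\mathcal Z\cong\mathcal V$ and $\alpha_{\mathcal Z}$ on $\mathcal Z$.

By 1.2(b), the bi-Lipschitz constant of $\alpha_{\mathcal V}$ is at most that between $g$ and $g'$. Since $\alpha_{\mathcal V}$ preserves a fixed lattice, it is orthogonal once $g'$ is near $g$. The identity $J(\alpha_{\mathcal Z}^*z)=\alpha_{\mathcal V}^*J(z)\alpha_{\mathcal V}$ then shows that $\alpha_{\mathcal Z}$ is orthogonal. By 1.2(b) and Lemma 1.4, $L_g\circ\alpha=L_g$ on the classes in (L). This proves (L).

The conjugacy carries the shortest geodesics in the class $\alpha^{-1}\gamma$ onto those of $g'$ in the class $\gamma$. By Lemma 1.4, the former are parametrized by $M\times S$. ∎

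**3.2 Lemma.** *Let $g'=g+h$ satisfy (L), and let $(z,\epsilon)$ be admissible, with $w$ as in (1.3.2).*

*(a) $Ah\ge0$.*

*Suppose also that $\|h\|_{C^2}\le\epsilon^{C_1}/C_1$, for a suitable constant $C_1$. Let $c:[0,T]\to M$ be a shortest closed $g'$-geodesic in the class $\exp w$. Put $x=c(0)$, and let $v\in S$ be the direction of the $\mathcal V$-component of $\dot c(0)$. Then:*

*(b) $Ah(x,v)\le C\epsilon^{-C}\|h\|_{C^1}^{4/3}$;*

*(c) $c$ is determined by $(x,v)$.*

*Proof.* Among loops on $[0,T]$ in this class, the least value of $\int|\dot c|^2$ is $T(1+\epsilon^2)$ for both metrics. Evaluating the $g'$-energy on a helix gives (a).

(b) Let $\delta$ be as in Lemma 1.4 for the curve $c$. Then $\delta^2=-\int h(\dot c)$. Hence $\int h(\dot c)\le0$ and $\delta^2\le CT\|h\|_{C^0}$. So $\dot c$ is within $6\delta$ in $L^2$ of the velocity of a helix. Both velocities are uniformly Lipschitz by the geodesic equations, so they are within $C\delta^{2/3}$ uniformly.

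In particular, $v$ is well defined. Integrating, we see that $c$ is within $C\epsilon^{-C}\|h\|_{C^0}^{1/3}$ in $C^1$ of the helix through $(x,v)$. Comparing the integrals of $h$ along the two curves proves (b).

(c) The vector $\dot c(0)$ lies in $\mathbb Rv\oplus\mathcal Z$, within $C\delta^{2/3}$ of $v+\epsilon z$. It suffices to show that the time-$T$ exponential map of $g'$, lifted to $N$, is injective there.

We first consider $g$. By (1.3.1), the derivative of $E_T$ at $v+\epsilon z$ acts by
$$v\mapsto\frac T\epsilon z,\qquad z\mapsto\frac T\epsilon v+O(\epsilon^{-C})z,\qquad z'\mapsto\Big(T+\frac T{2\epsilon^2}\Big)z'\quad(z'\in\mathcal Z,\ z'\perp z).$$
It is therefore bounded below by $c\epsilon^C$ on $\mathbb Rv\oplus\mathcal Z$. The second derivatives of $E_T$ are $O(\epsilon^{-C})$.

Let $\mathcal G^s$ and $\mathcal G'^s$ be the two geodesic flows. For bounded velocities and $0\le s\le T$, the maps $\mathcal G^{-s}\mathcal G'^s$ solve a differential equation whose right side has $C^1$ norm $O(\epsilon^{-C}\|h\|_{C^2})$, by the polynomial bounds of 1.3. So the exponential map of $g'$, in the same coordinates, differs from $E_T$ by $O(\epsilon^{-C}\|h\|_{C^2})$ in $C^1$.

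If $C_1$ is large, this map is thus injective on a ball of radius $c\epsilon^C$ about $v+\epsilon z$ in $\mathbb Rv\oplus\mathcal Z$, and that ball contains $\dot c(0)$. ∎

**3.3 Lemma.** *Let $g'=g+h$ satisfy (L), with $\|h\|_{C^0}\le\frac12$. If $v$ is $\eta$-Diophantine and $\tau\ge1$, then*
$$\bar h(v)\le C\eta^{-1}\tau^{-\sigma_0}\|h\|_{s_0}+C\tau^4\|h\|_{C^1}^2 .$$

*Proof.* Put $F=h(v)$ and
$$f=-\frac12\int_0^\tau(1-s/\tau)\,\rho(\exp sv)F\,ds.$$
Then $2X_vf=F-F^\tau$ and $|df|\le C\tau^2\|h\|_{C^1}$. The closed 1-form $\beta=\langle v,\cdot\rangle+df$ satisfies
$$|\beta|_{g'}^2=1-F^\tau+O(\tau^4\|h\|_{C^1}^2).$$
Its period on a non-central class $\gamma$ is $\langle v,\gamma_{\mathcal V}\rangle$, while $L_{g'}(\gamma)=|\gamma_{\mathcal V}|$. Since lattice directions are dense, $\max|\beta|_{g'}\ge1$. Hence $\min F^\tau\le C\tau^4\|h\|_{C^1}^2$. Now apply Lemma 1.7(a) to $F-\bar F$. ∎

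**3.4 Proposition.** *There is a neighborhood of $g$ with the following property. Let $g'$ lie in it and satisfy (L), and suppose that one of these conditions holds:*

*(i) the geodesic flows of $g'$ and $g$ are $C^0$-conjugate;*

*(ii) $\operatorname{vol}(g')\le\operatorname{vol}(g)$;*

*(iii) $\dim M=3$.*

*Then $g'=\psi^*g_\phi$ for some $\phi$ and some diffeomorphism $\psi$ isotopic to the identity.*

*Proof.* Otherwise there are counterexamples $g_j\to g$, all satisfying the same one of the three conditions.

*Step 1: normalization.* After pulling back by diffeomorphisms which tend to the identity, we may assume $\operatorname{div}_gg_j=0$. This is the usual slice construction [Eb]. Indeed, the map $(W,g')\mapsto\operatorname{div}_g((\operatorname{Exp}W)^*g')$ takes values in the orthogonal complement of the Killing fields. Its derivative in $W$ at $(0,g)$ is the elliptic operator $2\operatorname{div}_gD$, which is invertible on that complement. The implicit function theorem in Hölder spaces and elliptic regularity give the diffeomorphisms.

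Choose $\phi_j$ so that $\{v-\phi_jv:v\in\mathcal V\}$ is the orthogonal complement of $\mathcal Z$ for the mean $\bar g_j$. Then $\phi_j\to0$. Use $\Phi_j$ to transfer $g_j-g_{\phi_j}$ to a tensor $h$ on $M_j=\Phi_j(\Gamma)\backslash N$. The metric $g+h$ on $M_j$ satisfies (L), and $\bar h(\mathcal V,\mathcal Z)=0$.

Put $t=\|h\|_0>0$ and $u=h/t$. Since $h$ is bounded in every Sobolev norm, interpolation shows that $u$ is moderate. We will show that $\|u\|_0\to0$, contradicting $\|u\|_0=1$.

By Lemma 3.2(a), $Au\ge0$. Its integral is
$$\int_{M\times S}A_{z,\epsilon}u=m+\epsilon^2\bar u(z),\qquad m=\frac1d\operatorname{tr}(\bar u|_{\mathcal V}). \tag{3.4.1}$$
Letting $\epsilon\to0$ gives $m\ge0$. Apply Lemma 3.3 with $\tau=t^{-1/8}$ to an orthonormal basis of Diophantine vectors. We obtain
$$0\le m\le Ct^\sigma,\qquad\bar u(z)\ge-Ct^\sigma\quad(z\in\mathcal D), \tag{3.4.2}$$
where the second bound follows from (3.4.1) with a fixed $\epsilon$.

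*Step 2: $\bar u(z)\le Ct^\sigma$ for $z\in\mathcal D$.*

In case (i), fix an admissible $\epsilon$ independent of $j$. By Lemma 3.1, the shortest closed geodesics of $g+h$ in the corresponding class form a compact manifold homeomorphic to $M\times S$. By Lemma 3.2(c), the map $c\mapsto(x,v)$ is a continuous injection of this manifold into $M_j\times S$. By invariance of domain and connectedness, it is onto. Lemma 3.2(b) now gives $Au\le Ct^{1/4}$ everywhere, and (3.4.1) gives the claim.

In case (ii), the ratio of the volumes is $1+\frac12\operatorname{tr}\bar h+O(t^2)$. Thus $\operatorname{tr}\bar u\le Ct$. Since $m\ge0$, (2.1.1) gives $\sum c_z\bar u(z)\le Ct$. The claim follows from the lower bounds in (3.4.2).

In case (iii), let $F_\epsilon=(u-\bar u)(v+\epsilon z)=F_0+\epsilon F_1+\epsilon^2F_2$. Here $Au=AF_\epsilon+m+\epsilon^2\bar u(z)$. Positivity of $Au$ and (3.4.2) give
$$\|AF_\epsilon\|_{L^1}\le2\big(m+\epsilon^2\bar u(z)\big)\le C(\epsilon^2+t^\sigma).$$
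By Lemma 2.9, $F_0=X_vf$ up to a negligible function. Since $A(Yf)=0$,
$$AF_\epsilon=\epsilon A\big(F_1-\partial_\theta f-X_zf+\epsilon F_2\big)+O(t^\sigma).$$
The function in parentheses again satisfies the hypothesis of Lemma 2.9. Repeating the argument, we find a moderate $F'$, of mean zero for each $v$, such that
$$AF_\epsilon=\epsilon^2AF'+O(t^\sigma)$$
uniformly in admissible $\epsilon$. Now take $\epsilon$ comparable to $t^c$ with $c$ small. Lemma 3.2(b) gives a point where $Au\le C\epsilon^{-C}t^{1/4}$. Evaluating there and using Lemma 1.7(b), we get
$$\bar u(z)\le C\epsilon^{\sigma_0}\|F'\|_{s_0}+C\epsilon^{-C}t^\sigma .$$
This proves the claim.

In all three cases, $\bar u|_{\mathcal Z}=O(t^\sigma)$ and $\int Au=O(t^\sigma)$, uniformly over admissible pairs.

*Step 3: $u-\bar u$ is negligible.* A nonnegative function $f$ on a closed $n$-manifold satisfies $(\sup f)^{n+1}\le C\|f\|_{C^1}^n\int f$. Since $\|Au\|_{C^1}\le C\epsilon^{-C}\|u\|_{C^1}$, the tensor $u$ is invisible. So is $u-\bar u$, because $A\bar u$ is the average of $Au$ over $M_j$.

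Apply Proposition 2.3 and return to $M$, where $u-\bar u$ becomes $u^\circ=(g_j-\bar g_j)/t$. We get vector fields $W$ of mean zero with $\|u^\circ-\frac12\mathcal L_Wg_{\phi_j}\|_0=O(t^\sigma)$. Hence
$$\|u^\circ-DW\|_0\le Ct^\sigma+C|\phi_j|\,\|W\|_1 .$$
The operator $D$ has injective symbol, and by 1.2(a) it is injective on fields of mean zero. Therefore $\|W\|_1\le C\|DW\|_0$.

The divergence commutes with taking means, so $u^\circ$ is divergence-free and orthogonal to $DW$. Thus
$$\big(\|u^\circ\|_0^2+\|DW\|_0^2\big)^{1/2}\le Ct^\sigma+C|\phi_j|\,\|DW\|_0 .$$
Since $\phi_j\to0$, we conclude that $\|u^\circ\|_0=O(t^\sigma)$. So $u-\bar u$ is negligible.

*Step 4: the mean.* As in Lemma 3.2(a), the integral of $u$ over each closed geodesic of 1.2(b) is nonnegative. By Step 3, $\bar u(v)\ge-Ct^\sigma$ for a dense set of $v\in S$, and hence for all $v\in S$. The trace of $\bar u|_{\mathcal V}$ is $O(t^\sigma)$ by (3.4.2), so $\bar u|_{\mathcal V}=O(t^\sigma)$.

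We also have $\bar u|_{\mathcal Z}=O(t^\sigma)$ and $\bar u(\mathcal V,\mathcal Z)=0$. Therefore $\|u\|_0\to0$, a contradiction. ∎

*Proof of Theorem 1.* By Lemma 3.1 and Proposition 3.4(i), a nearby metric with conjugate flow is isometric to a two-step nilmanifold $(M,g_\phi)$. Gordon and Mao proved that a nilmanifold whose geodesic flow is $C^0$-conjugate to that of a nilmanifold of Heisenberg type is isometric to it ([GM], Theorem 3.1). This proves the first assertion.

Along a continuous path with conjugate flows, consider the parameters at which the metric is isometric to $g$. This set is open by the first assertion. It is closed because a sequence of isometries has a subsequence converging to an isometry. So it is the whole interval. ∎

*Proof of Theorem 2.* Combine Proposition 3.4(ii) with 1.2(c). ∎

*Proof of Theorem 3.* After rescaling, the universal cover $N$ is of Heisenberg type. The group $\pi=\pi_1(M)$ contains a lattice $\Gamma\subset N$ as a normal subgroup of finite index (see [S]). Apply Proposition 3.4(iii) on $\Gamma\backslash N$. In dimension three every $\Phi$ is inner, so $g_\phi$ is the pullback of $g$ by a right translation. We obtain an isometry $\psi:(N,g)\to(N,g')$ commuting with $\Gamma$.

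For $a\in\pi$, the $g$-isometries $a$ and $\psi^{-1}a\psi$ induce the same automorphism of $\Gamma$. By 1.2(a), they differ by a central translation. These translations form a cocycle on the finite group $\pi/\Gamma$ with values in $\mathbb R$, and such a cocycle is a coboundary. After composition with a central translation, $\psi$ therefore commutes with $\pi$. It descends to an isometry homotopic to the identity. ∎

**3.5 Example.** Theorem 3 does not extend to higher dimensions. Let $M$ be the standard five-dimensional Heisenberg manifold, fibered over $\mathbb C^2/\mathbb Z[i]^2$, and let $\vartheta$ be the unit vertical 1-form. Let $f\ge0$ be a small nonzero function on the base which vanishes on the first coordinate torus. Put $g'=g+f\vartheta^2$.

Every non-central class contains a shortest $g$-geodesic which is horizontal. By (1.3.1), every geodesic projects into an affine complex line. Translations and the action of $U(2)$ commute with the center, so every central class contains a shortest $g$-geodesic over the torus where $f=0$. All these geodesics keep their lengths, and $g'\ge g$. Hence $L_{g'}=L_g$, although $\operatorname{vol}(g')>\operatorname{vol}(g)$. By Theorem 1, the two geodesic flows are not $C^0$-conjugate.
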